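\documentclass[11pt,oneside]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.05in]{geometry}
\allowdisplaybreaks[2]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Sharp weighted Riesz inequalities for all exponents]{Sharp weighted Riesz inequalities for all exponents and the Hollenbeck--Verbitsky conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

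\begin{document}
\begin{abstract}
For all $1<p<\infty$ and $s,c>0$, we find the best constant $C$ in
$\norm{(|P_+F|^s+c|P_-F|^s)^{1/s}}_p\le C\norm F_p$.
It is given by an explicit two-point formula, which is valid for every continuous homogeneous function of $|P_+F|$ and $|P_-F|$. The formula reduces to
\[
 \sup_{r>0}\frac{(r^s+c)^{1/s}}{(r^2-2r|\cos(\pi/p)|+1)^{1/2}}
\]
for all $s$ and $c$ if and only if $p\notin(4/3,2)$. The Hollenbeck--Verbitsky conjecture turns out to be false for every $4/3<p<2$, and we identify the exact range of $s$ in which the conjectured value is correct. A three-point formula gives the $L^p$ norm of every complex linear combination of $P_+$ and $P_-$. The proofs rest on the fact that the classical plurisubharmonic minorant is necessary as well as sufficient.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Denote by $\D$ the unit disk and by $\T$ the unit circle, with normalized arc length $m$. For $F\in L^p(\T)$, $1<p<\infty$, put
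\[
 P_+F=\sum_{n\ge0}\widehat F(n)e^{int},\qquad P_-F=F-P_+F .
\]
By the theorem of M.~Riesz, a mapping in the harmonic Hardy space $h^p$ has the form $f=g+\overline h$ with $g,h\in H^p$. We identify all these functions with their boundary values. For $s,c>0$, let $C_{p,s,c}$ be the least constant in
\[
 \bigl\|(|P_+F|^s+c|P_-F|^s)^{1/s}\bigr\|_p\le C_{p,s,c}\norm F_p .
\]

The case $c=1$ grew out of the sharp conjugate-function inequalities of Pichorides \cite{Pichorides} and Verbitsky \cite{Verbitsky}. Hollenbeck and Verbitsky \cite{HV2000,HV2010} showed that the constant for $s=\infty$ is $\csc(\pi/p)$. They asked for its value when $s$ is finite and conjectured that
\begin{equation}\label{eq:HV}
 C_{p,s,1}=\frac{2^{1/s}}{2\cos(\pi/(2p))}
 \qquad\Bigl(1<p<2,\quad 0<s<\sec^2\frac\pi{2p}\Bigr),
\end{equation}
with a similar formula for $p>2$. Kalaj \cite{Kalaj} proved the case $s=2$, and Melentijevi\'c and Markovi\'c \cite{MM} enlarged the range of $s$. Melentijevi\'c \cite{Mel} then computed $C_{p,s,1}$ for $p\ge2$ and all $s$, and proved \eqref{eq:HV} for $1<p\le4/3$. For $4/3<p<2$, Jaguzovi\'c \cite{Jag} reached $s\le p'=p/(p-1)$. He also noticed that the pointwise inequality behind these proofs fails when $p=3/2$ and $s=4$, while expecting the conjecture itself to be true.

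For $c\ne1$, the known sharp results concern $s=2$. Gjokaj, Kalaj, and Vujadinovi\'c \cite{GKV} for $p\ge2$, and Kalaj and Gjokaj \cite{KG} for $1<p<2$, proved that
\begin{equation}\label{eq:KG}
 C_{p,2,c}^2=\frac{1+c+\sqrt{1+c^2+2c\cos(2\pi/p)}}{2\sin^2(\pi/p)} .
\end{equation}
The paper \cite{KG} also contains a version with a correction term at the origin.

Here we determine $C_{p,s,c}$ for all values of the three parameters and, more generally, the best constant for any continuous homogeneous function of the two moduli. The key observation is that the product $gh$ and the boundary values of $|g/h|$ can be prescribed independently. This gives test functions for which the modulus ratio and the argument of the product each take three prescribed values. These functions can do strictly better than the usual powers with a single boundary singularity.

We use the notation
\[
 q=\frac p2,\qquad \tau=\frac\pi p,\qquad \kappa=|\cos\tau|,\qquad
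 t_p=\max\{\tau,\pi-\tau\},
\]
so that $\cos t_p=-\kappa$. Let $\gamma$ be the even $2\pi$-periodic function given on $[0,\pi]$ by
\[
 \gamma(t)=\begin{cases}
 \cos(qt),&1<p\le2,\\
 -\cos\bigl(\min\{q(\pi-t),\pi\}\bigr),&p>2 .
 \end{cases}
\]
It is positive on $[0,t_p)$ and negative on $(t_p,\pi]$. Put
\[
 G_p(z,w)=|zw|^q\,\gamma(\Arg(zw)),
\]
with $G_p(z,w)=0$ when $zw=0$. Up to an inessential change for $p>2$, this is the function used in \cite{HV2000,HV2010}.

A \emph{gauge} is a continuous function $N:\C^2\to[0,\infty)$ with $N(\lambda x,\lambda y)=|\lambda|N(x,y)$ for all $\lambda\in\C$. It is \emph{radial} if it depends only on $|x|$ and $|y|$. Let $C_p(N)$ be the least constant in $\norm{N(P_+F,P_-F)}_p\le C_p(N)\norm F_p$. Thus $C_{p,s,c}$ corresponds to $N_{s,c}=(|x|^s+c|y|^s)^{1/s}$. For $u,t\in\R$, define
\[
 n(u,t)=N\bigl(e^{(u+it)/2},e^{-(u+it)/2}\bigr)^p,\qquad
 \ell(u,t)=(2\cosh u+2\cos t)^q .
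\]
When $N$ is radial we write $n(u)$ for $n(u,t)$.

\begin{mainthm}[Sharp Riesz inequality for radial gauges]\label{thm:main}
Let $1<p<\infty$ and let $N$ be a radial gauge. Then
\begin{equation}\label{eq:two-point}
 C_p(N)^p=\sup_{\substack{u_1,u_2\in\R\\ 0\le t_1<t_p<t_2\le\pi}}
 \frac{|\gamma(t_2)|\,n(u_1)+\gamma(t_1)\,n(u_2)}
 {|\gamma(t_2)|\,\ell(u_1,t_1)+\gamma(t_1)\,\ell(u_2,t_2)} .
\end{equation}
There is a number $b\ge0$ such that every $f=g+\overline h\in h^p$ satisfies
\begin{equation}\label{eq:corrected}
 \int_\T N(g,h)^p\,dm+b\,G_p(g(0),h(0))\le C_p(N)^p\int_\T|f|^p\,dm .
\end{equation}
The correction can be dropped if $g(0)h(0)=0$ or $|\Arg(g(0)h(0))|\le t_p$. The constant cannot be lowered even when $g(0)=h(0)=0$.
\end{mainthm}

The classical test functions give the lower bound
\[
 a_{p,s,c}=\sup_{r>0}\frac{(r^s+c)^{1/s}}{(r^2-2\kappa r+1)^{1/2}} .
\]
All the sharp constants quoted above are of this form. For instance, \eqref{eq:KG} says that $C_{p,2,c}=a_{p,2,c}$, and \cite[Theorem~1]{Mel} says that
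\begin{equation}\label{eq:Mel}
 C_{p,s,1}=a_{p,s,1}\qquad(p\ge2,\ s>0).
\end{equation}
The next theorem shows how far this pattern extends. Put
\[
 \mathcal E_p=\{(s,c)\in(0,\infty)^2:\ C_{p,s,c}>a_{p,s,c}\}.
\]

\begin{mainthm}[Weighted power sums]\label{thm:closed}
If $1<p\le4/3$ or $2\le p<\infty$, then
\[
 C_{p,s,c}=a_{p,s,c}\qquad\text{for all }s,c>0 .
\]
If $4/3<p<2$, then $\mathcal E_p$ is an open set containing the point $(\sec^2(\pi/(2p)),1)$. It lies in $(2,T)\times(1/T,T)$ for some finite $T=T(p)$, and $C_{p,s,c}=a_{p,s,c}$ outside $\mathcal E_p$.
\end{mainthm}

\begin{corollary}[The Hollenbeck--Verbitsky conjecture]\label{cor:HV}
Conjecture \eqref{eq:HV} is false for every $4/3<p<2$. More precisely, for such $p$ let $s_p$ be the largest $s$ for which
\begin{equation}\label{eq:cutoff}
 (\cosh u+\cos t)^q-\frac{\sin\tau}{(1-\kappa)^{1-q}}\cos(qt)
 \ge(1-\kappa)^q\Bigl(\cosh\frac{su}2\Bigr)^{p/s}
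\end{equation}
holds for all $u\ge0$ and $0\le t\le\pi$. Then
\[
 p'<s_p<\sec^2\frac\pi{2p}.
\]
The constant $C_{p,s,1}$ equals $2^{1/s}/(2\cos(\pi/(2p)))$ for $s\le s_p$ and is strictly larger for $s>s_p$.
\end{corollary}

On $\mathcal E_p$ the exact constant is given by \eqref{eq:two-point}. We do not have a simpler expression there, and we do not determine the shape of $\mathcal E_p$ further.

For $1<p<2$ the gauge need not be radial.

\begin{mainthm}[Arbitrary gauges]\label{thm:three}
Let $1<p<2$ and let $N$ be any gauge. Then
\begin{equation}\label{eq:three-point}
 C_p(N)^p=\sup\frac{\sum_{j=1}^3\lambda_j\,n(u_j,t_j)}{\sum_{j=1}^3\lambda_j\,\ell(u_j,t_j)} .
\end{equation}
The supremum is over $u_j\in\R$, $t_1\le t_2\le t_3\le t_1+2\pi$, and weights $\lambda_j\ge0$, not all zero, with $\sum_j\lambda_je^{iqt_j}=0$.
In particular, for $c_+,c_-\in\C$, the choice $N(x,y)=|c_+x+c_-y|$ gives the norm of $c_+P_++c_-P_-$ on $L^p(\T)$ and on $L^{p'}(\T)$.
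\end{mainthm}

Hollenbeck, Kalton, and Verbitsky \cite{HKV} computed the norms of real linear combinations of the identity and the Hilbert transform. Apart from the treatment of the constant term, this is the case $c_-=\overline{c_+}$. We know of no earlier formula for general coefficients.

Theorems~\ref{thm:main} and~\ref{thm:closed} depend on the following equivalence.

\begin{mainthm}[Necessity of the minorant]\label{thm:pointwise}
Let $1<p<\infty$, let $N$ be a radial gauge, and let $C\ge0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\norm{N(g,h)}_p\le C\norm{g+\overline h}_p$ for all $g,h\in H^p$ with $g(0)=h(0)=0$.
\item[(b)] There is $b\ge0$ such that
\begin{equation}\label{eq:pointwise}
 N(z,w)^p+b\,G_p(z,w)\le C^p|z+\overline w|^p\qquad(z,w\in\C).
\end{equation}
\item[(c)] $C^p$ is at least the supremum in \eqref{eq:two-point}.
\end{enumerate}
\end{mainthm}

The implication (b)$\Rightarrow$(a) is the method of \cite{HV2000}. By Cole's theorem, as extended in \cite{HKV}, inequalities such as (a) are equivalent to the existence of \emph{some} plurisubharmonic minorant. What is new is that a multiple of $G_p$ always suffices.

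Section~\ref{sec:scalar} analyzes the scalar inequality to which \eqref{eq:pointwise} reduces for power sums. Section~\ref{sec:minorant} contains the upper bounds. In Section~\ref{sec:sharpness} we construct the test functions and complete the proofs.

\section{A scalar comparison inequality}\label{sec:scalar}

In this section $1<p<2$ and $\eps=1-q\in(0,1/2)$. For $k>0$, which will later be $s/2$, put
\[
 y_k(u)=(\cosh ku)^{q/k},\qquad
 \omega_k(u)=\frac{\sinh((k-1)u)}{\sinh ku}=\cosh u-\sinh u\coth ku .
\]
For $u>0$, the derivative of $y_k(u)/(\cosh u-\kappa)^q$ has the sign of $\omega_k(u)-\kappa$. If $k\le1$, then $\omega_k\le0$. If $k>1$, then $\omega_k$ is described in Lemma~\ref{lem:hyperbolic} below. It follows that this quotient has a unique maximum point $\xi_k$ on $[0,\infty)$, and that $\xi_k<\log(1/\kappa)$. For
\[
 k\le k_*:=\frac1{1-\kappa}
\]
we have $\xi_k=0$, and there is no positive critical point. For $k>k_*$, the point $\xi_k$ is the only positive critical point. These remarks use only $0<\kappa<1$, so they apply to $p>2$ as well. In the present range, $2k_*=\sec^2(\pi/(2p))$.

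Define
\[
 \Phi_K(u,t)=(\cosh u+\cos t)^q-K\cos(qt),\qquad
 M_K(u)=\min_{0\le t\le\pi}\Phi_K(u,t),
\]
and let $K_k=(\cosh\xi_k-\kappa)^{-\eps}\sin\tau$. Call $k$ \emph{admissible} if $M_{K_k}/y_k$ attains its minimum over $[0,\infty)$ at $\xi_k$.

\begin{lemma}[Admissible exponents]\label{lem:scalar}
\leavevmode
\begin{enumerate}
\item[(i)] If $1<p\le4/3$, every $k>0$ is admissible.
\item[(ii)] If $4/3<p<2$, then $k_*$ is not admissible.
\item[(iii)] For each $1<p<2$ there are $k_1>p'/2$ and $k_2<\infty$ such that all $k\le k_1$ and all $k\ge k_2$ are admissible.
\end{enumerate}
\end{lemma}

The proof needs one hyperbolic and one trigonometric estimate. We abbreviate $A=\cosh u$ and $S=\sinh u$.

\begin{lemma}[Hyperbolic estimate]\label{lem:hyperbolic}
Let $k>1$ and $\omega=\omega_k$. Then $\omega$ decreases strictly from $1-1/k$ to $0$ on $(0,\infty)$, it satisfies $\omega(u)<e^{-u}$, and
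\begin{equation}\label{eq:hyperbolic}
 -\omega'(u)\ge\frac{\omega(1+\omega)}{3(1-\omega)}\cdot\frac{2S}{A+1}.
\end{equation}
The ratio of the two sides tends to $1$ as $u\to0$.
\end{lemma}

\begin{proof}
The two limits of $\omega$ and the bounds $0<\omega<A-S$ are clear. Fix $u$ and write $\omega=\omega(u)$. The function
\[
 \Pi(r)=(e^r-\omega)(e^{-r}-\omega)=1-2\omega\cosh r+\omega^2
\]
is positive on $[0,u]$. From $\coth ku=(A-\omega)/S$ we get
\[
 (2k-1)u=\log\frac{e^u-\omega}{e^{-u}-\omega}-u=\int_0^u\frac{1-\omega^2}{\Pi(r)}\,dr .
\]
Differentiating $\omega=A-S\coth ku$ and inserting this identity gives
\[
 -S\omega'=\tfrac12\bigl(1-\omega^2-(2k-1)\Pi(u)\bigr)
 =\frac{\omega(1-\omega^2)}u\int_0^u\frac{A-\cosh r}{\Pi(r)}\,dr .
\]
Now use $\Pi(r)\le(1-\omega)^2$ and
\[
 A-\frac Su=\sum_{j\ge1}\frac{2j}{2j+1}\,\frac{u^{2j}}{(2j)!}\ge\frac23(A-1)=\frac{2S^2}{3(A+1)} .
\]
This proves \eqref{eq:hyperbolic}, and hence the monotonicity. Both estimates are asymptotic equalities as $u\to0$.
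\end{proof}

Next let
\[
 v(t)=\frac{\sin(\eps t)}{\sin(qt)},\qquad 0<t<\pi .
\]
Since $z\cot z$ decreases on $(0,\pi)$, we have $v'>0$. Thus $v$ increases from $\eps/q$ to $1$, and $v(\tau)=\kappa$.

\begin{lemma}[Trigonometric estimate]\label{lem:trig}
Put
\[
 B(t)=\frac{3\eps(1-v)\,v'\tan(t/2)}{v(1+v)(qv-\eps)} .
\]
For every $0<t<\pi$, the number $1-B(t)$ has the sign of $4/3-p$. In particular, $B\equiv1$ when $p=4/3$.
\end{lemma}

\begin{proof}
Let $\eta=t/2$, $d=p-1$, and $d^*=1-d=2\eps$. Put
\[
 X=\cot d\eta,\qquad W=\cot d^*\eta,\qquad Y=\cot\eta .
\]
Then $X>Y>0$, $W>0$, and $XW-1=Y(X+W)$. The function $\phi(\eta)=q\sin d^*\eta-\eps\sin p\eta$ vanishes at $0$, and
\[
 \phi'=4q\eps\sin\eta\sin d\eta>0,\qquad \frac{\phi''}{\phi'}=Y+dX .
\]
Since $(1-v)/(1+v)=Y/X$ and $q-\eps/v=\phi/\sin d^*\eta$, we have
\[
 B=\frac3X\,\frac d{dt}\log\Bigl(q-\frac\eps v\Bigr)=\frac3{2X}\Bigl(\frac{\phi'}\phi-d^*W\Bigr).
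\]
So $1-B$ has the sign of $\phi-\phi'/\rho$, where $\rho=d^*W+\frac23X$. This difference tends to $0$ as $\eta\to0$. Its derivative in $\eta$ is $\phi'/\rho^2$ times $\rho^2+\rho'-(Y+dX)\rho$. With $\nu=4/3-p=d^*-2/3$, we have
\[
 \rho'=-(d^*)^2(1+W^2)-\tfrac23d(1+X^2),\qquad
 Y\rho=\tfrac23(XW-1)+\nu WY .
\]
Substitution yields
\[
 \rho^2+\rho'-(Y+dX)\rho
 =\nu\Bigl(\tfrac43X^2+d^*(XW-1)+W(X-Y)\Bigr).
\]
The last factor is positive, and the lemma follows.
\end{proof}

\subsection{Angular minimization and comparison}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
We begin with the angular minimization of \cite[Section~2]{KG}. Write $x=\cos t$ and
\[
 R(u,t)=\frac{\sin t}{\sin(qt)(A+x)^\eps},\qquad J_\pm=(1\pm x)(qv\mp\eps)>0 .
\]
The identities $\sin t\cot qt=x+v$ and $\sin t\cot\eps t=x+1/v$ give
\begin{gather}
 \partial_t\log R=-\frac J{(A+x)\sin t},\qquad J=\frac{A+1}2J_++\frac{A-1}2J_-,\label{eq:J}\\
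 v'\sin t=\eps-(q-\eps)xv-qv^2=\frac{1-v}2J_--\frac{1+v}2J_+ .\label{eq:vprime}
\end{gather}
Thus $R$ decreases strictly in $t$, from $(A+1)^{-\eps}/q$ to $0$. It also decreases in $u\ge0$. Moreover,
\begin{equation}\label{eq:Phi-t}
 \partial_t\Phi_K=q\sin(qt)\,(K-R).
\end{equation}

Fix $k$ and put $\xi=\xi_k$, $\omega=\omega_k$, and $K=K_k=R(\xi,\tau)$. By \eqref{eq:Phi-t}, the function $\Phi_K(u,\cdot)$ has a unique minimum point $\theta(u)\in[0,\pi)$. It is continuous and nonincreasing in $u$, and $\theta(\xi)=\tau$. If $\theta>0$, then $R(u,\theta)=K$, and if $\theta=0$, then $K\ge(A+1)^{-\eps}/q$. Therefore
\[
 M_K=(A+\cos\theta)^{-\eps}(A-v_K),\qquad M_K'=qS(A+\cos\theta)^{-\eps},
\]
where $v_K=v(\theta)$ if $\theta>0$, and $v_K=K(A+1)^\eps-1$ if $\theta=0$. In both cases $v_K\ge\eps/q$. Since $\theta(0)\ge\tau$, we have $M_K\ge M_K(0)>0$. Consequently
\begin{equation}\label{eq:ratio}
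 \frac d{du}\log\frac{M_K}{y_k}=qS\Bigl(\frac1{A-v_K}-\frac1{A-\omega}\Bigr),
\end{equation}
and for $u>0$ this has the sign of $v_K-\omega$.

\medskip
\noindent\emph{The comparison curve.}
Let $\Omega_k=\{u>0:\omega(u)>\eps/q\}$. This set is empty for $k\le p'/2$, and otherwise it is an interval $(0,u_k)$. Note that $p'/2<k_*$, because $\eps/q<\kappa$. Outside $\Omega_k$ we have $v_K\ge\omega$. On $\Omega_k$, define $\vartheta(u)\in(0,\pi)$ and $\mathcal K(u)$ by
\[
 v(\vartheta(u))=\omega(u),\qquad \mathcal K(u)=R(u,\vartheta(u)).
\]
If $\mathcal K(u)\ge K$, then $\theta\ge\vartheta$, and so $v_K\ge\omega$. If $\theta(u)>0$, which is the case for $u\le\xi$, then $v_K-\omega$ has exactly the sign of $\mathcal K-K$. By \eqref{eq:ratio}, $k$ is admissible as soon as
\begin{equation}\label{eq:sufficient}
 \mathcal K\le K\ \text{ on }(0,\xi),\qquad \mathcal K\ge K\ \text{ on }\Omega_k\cap(\xi,\infty).
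\end{equation}
For $k>k_*$ we have $\xi\in\Omega_k$, $\vartheta(\xi)=\tau$, and $\mathcal K(\xi)=K$. For $p'/2<k\le k_*$ we have $\xi=0$, $\vartheta(0+)\le\tau$, and $\mathcal K(0+)\ge K$, with equality when $k=k_*$. Hence \eqref{eq:sufficient} holds whenever $\mathcal K$ is nondecreasing.

Evaluate the functions of $t$ at $t=\vartheta(u)$. By \eqref{eq:J},
\[
 \frac{\mathcal K'}{\mathcal K}=\frac{\eps S}{A+x}(\Lambda-1),\qquad
 \Lambda=\frac{-\omega'J}{\eps S\,v'\sin\vartheta}.
\]
Since $v=\omega$ and $J\ge\frac12(A+1)J_+$, Lemma~\ref{lem:hyperbolic} gives
\begin{equation}\label{eq:Lambda}
 \Lambda\ge\frac1{B(\vartheta)},\qquad \lim_{u\to0}\Lambda B(\vartheta)=1 .
\end{equation}

\medskip
\noindent\emph{Parts (i) and (ii).}
If $p\le4/3$, then $\Lambda\ge1$ by \eqref{eq:Lambda} and Lemma~\ref{lem:trig}. So $\mathcal K$ is nondecreasing, and (i) follows.

If $p>4/3$ and $k=k_*$, then $\Lambda\to1/B(\tau)<1$ as $u\to0$. For small $u>0$ we thus have $\mathcal K<K$ and $\theta>0$. By \eqref{eq:ratio}, $M_K/y_k$ decreases strictly to the right of $\xi=0$. This proves (ii).

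\medskip
\noindent\emph{Part (iii).}
Every $k\le p'/2$ is admissible, because $\Omega_k$ is empty and $\xi=0$. As $k\downarrow p'/2$, both $u_k$ and $\vartheta(0+)$ tend to $0$. Then, on $\Omega_k$,
\[
 \mathcal K\ge R(u_k,\vartheta(0+))\longrightarrow R(0,0+)>R(0,\tau)=K .
\]
This gives $k_1$.

For large $k$, choose $t_0\in(\tau,\pi)$ with $R(0,t_0)<R(\log(1/\kappa),\tau)$. The points of $\Omega_k$ with $\vartheta\ge t_0$ lie to the left of $\xi$ and satisfy $\mathcal K<K$. The remaining points form an interval containing $\xi$, and it is enough to show that $\Lambda>1$ there.

As $k\to\infty$, we have $\omega_k\to e^{-u}$ in $C^1$ on compact subsets of $(0,\infty)$. So for large $k$ the remaining points lie in a fixed interval $[u_0,\log(q/\eps)]$ with $u_0>0$. Since $J_+/J_-\to(q-\eps)/3>0$ as $t\to0$, there is $\delta>0$ with $J_+\ge\delta J_-$ on $(0,t_0]$. By \eqref{eq:J} and \eqref{eq:vprime},
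\[
 J\ge\tfrac12(1+\delta)(A-1)J_-,\qquad v'\sin\vartheta\le\tfrac12(1-v)J_-,
\]
and therefore
\[
 \Lambda\ge\frac{1+\delta}\eps\cdot\frac{-\omega'\tanh(u/2)}{1-\omega}.
\]
On $[u_0,\log(q/\eps)]$ the last fraction converges uniformly to $1/(1+e^u)\ge\eps$. Hence $\Lambda>1$ for all large $k$.
\end{proof}

\section{The minorant and the integral inequality}\label{sec:minorant}

Let $1<p<\infty$. Given a gauge $N$ and $C\ge0$, put
\[
 \mathcal V(z,w)=C^p|z+\overline w|^p-N(z,\overline w)^p,\qquad V(u,t)=C^p\ell(u,t)-n(u,t).
\]
The function $V$ is continuous and $2\pi$-periodic in $t$. If $zw\ne0$ and $z/\overline w=e^{u+it}$, then $(z,\overline w)$ is a multiple of $(e^{(u+it)/2},e^{-(u+it)/2})$ by a number of modulus $|zw|^{1/2}$. Thus
\begin{equation}\label{eq:polar}
 \mathcal V(z,w)=|zw|^q\,V(\log|z/w|,\arg(zw)).
\end{equation}

\subsection{Plurisubharmonicity and radial gauges}
For $p\le2$, the periodic distribution $\gamma''+q^2\gamma$ is the point mass $2q\sin(q\pi)\delta_\pi$. For $p>2$, the function $\gamma$ is $C^1$, and $\gamma''+q^2\gamma$ takes only the values $0$ and $q^2$. In both cases $r^q\gamma(t)$ is a subharmonic function of $re^{it}\ne0$. It is continuous at $0$, and hence subharmonic in $\C$. So $G_p$ is plurisubharmonic, as in \cite{HV2000,HV2010}. The dilates of an $H^p$ function converge in $L^p$, and therefore
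\begin{equation}\label{eq:submean}
 \int_\T G_p(g,h)\,dm\ge G_p(g(0),h(0))\qquad(g,h\in H^p).
\end{equation}

\begin{proof}[Proof of {\rm(c)$\Leftrightarrow$(b)$\Rightarrow$(a)} in Theorem~\ref{thm:pointwise}]
Integrating \eqref{eq:pointwise} and using \eqref{eq:submean} gives \eqref{eq:corrected} with $C$ in place of $C_p(N)$. In particular, (b) implies (a).

By \eqref{eq:polar}, evenness in $t$, and continuity, \eqref{eq:pointwise} is equivalent to
\begin{equation}\label{eq:reduced}
 V(u,t)\ge b\,\gamma(t)\qquad(u\in\R,\ 0\le t\le\pi).
\end{equation}
A real number $b$ with this property exists if and only if
\[
 \frac{V(u_2,t_2)}{\gamma(t_2)}\le\frac{V(u_1,t_1)}{\gamma(t_1)}
 \qquad(u_1,u_2\in\R,\ 0\le t_1<t_p<t_2\le\pi).
\]
After clearing denominators, this is (c). Any such $b$ is nonnegative, because $V(0,\pi)\le0$ and $\gamma(\pi)<0$.
\end{proof}

\subsection{Arbitrary gauges}
Let $I\subset\R$ be a compact interval. We say that $V$ has the \emph{three-point property} on $I$ if
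\[
 \sum_{j=1}^3\lambda_jV(u_j,t_j)\ge0
 \quad\text{whenever}\quad
 u_j\in\R,\ t_j\in I,\ \lambda_j\ge0,\ \sum_{j=1}^3\lambda_je^{iqt_j}=0 .
\]

\begin{lemma}[Supporting sinusoid]\label{lem:helly}
Suppose that $|I|>\pi/q$ and that $V$ has the three-point property on $I$. Then there is $\beta\in\C$ such that $V(u,t)\ge\Rea(\beta e^{iqt})$ for all $u\in\R$ and $t\in I$.
\end{lemma}

\begin{proof}
Each pair $(u,t)$ defines a closed half-plane of values of $\beta$. By Farkas' lemma, the three-point property says that any three of these half-planes meet. Since $|I|>\pi/q$, some three of the vectors $e^{iqt}$ positively span the plane, and the corresponding half-planes have compact intersection. Helly's theorem gives a point common to all the half-planes.
\end{proof}

\begin{lemma}[Integration]\label{lem:integration}
Let $1<p<2$, and suppose that $V$ has the three-point property on every interval of length $2\pi$. Then $C_p(N)\le C$.
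\end{lemma}

\begin{proof}
Let $\mathcal M$ be the set of probability measures $\mu$ on the unit sphere of $\C^2$ such that
\[
 \psi_\mu(\sigma):=\int G_p(e^{-i\sigma}z,w)\,d\mu\ge0\qquad\text{for all }\sigma\in\R .
\]
This set is convex and weak-$*$ compact. Let $F\ne0$, and put $g=P_+F$, $h=\overline{P_-F}$, and $\varrho=(|g|^2+|h|^2)^{1/2}$. Since $h(0)=0$, inequality \eqref{eq:submean} shows that the normalized image of $\varrho^p\,dm$ under $(g,h)/\varrho$ belongs to $\mathcal M$. By the Krein--Milman theorem, it is enough to prove that $\int\mathcal V\,d\mu\ge0$ for every extreme point $\mu$ of $\mathcal M$.

For such $\mu$, the continuous periodic function $\psi_\mu$ has a zero. Indeed, suppose that it is strictly positive. Then $\mu$ is not a point mass, because $\gamma(\pi)<0$. So there is a bounded function $\varphi$ that is not zero $\mu$-almost everywhere and has $\int\varphi\,d\mu=0$. For small $\eta>0$ both measures $(1\pm\eta\varphi)\mu$ lie in $\mathcal M$, contrary to extremality.

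Let $\psi_\mu(\sigma)=0$, and let $\nu$ be the image of $|zw|^q\,d\mu$ under $\arg(zw)$. Let $m_0$ be the mass of $\nu$ at the angle $\sigma+\pi$, and put
\[
 m_1=\int_{(\sigma-\pi,\sigma+\pi)}\sin q(t-\sigma)\,d\nu(t).
\]
The right and left derivatives of $\psi_\mu$ at $\sigma$ are $q(m_1\pm m_0\sin q\pi)$. As $\sigma$ is a minimum point, $|m_1|\le m_0\sin q\pi$. We can therefore divide the mass $m_0$ between the two endpoints of $I=[\sigma-\pi,\sigma+\pi]$ so that the resulting measure $\tilde\nu$ on $I$ annihilates $\sin q(t-\sigma)$. It also annihilates $\cos q(t-\sigma)$, since $\psi_\mu(\sigma)=0$.

Take $\beta$ from Lemma~\ref{lem:helly} for this interval. By \eqref{eq:polar}, we have $\mathcal V(z,w)\ge|zw|^q\Rea(\beta e^{iqt})$ for every value $t\in I$ of $\arg(zw)$. By continuity, $\mathcal V\ge0$ where $zw=0$. Thus
\[
 \int\mathcal V\,d\mu\ge\Rea\Bigl(\beta\int_Ie^{iqt}\,d\tilde\nu\Bigr)=0 .\qedhere
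\]
\end{proof}

\section{Sharpness and consequences}\label{sec:sharpness}

\subsection{An extremizing family}

\begin{lemma}[Three-valued test functions]\label{lem:test}
Let $1<p<\infty$, let $N$ be any gauge, and suppose that $\int_\T\mathcal V(g,h)\,dm\ge0$ for all $g,h\in H^p$ with $g(0)=h(0)=0$. Then $V$ has the three-point property on every interval of length at most $2\pi/q$.
\end{lemma}

\begin{proof}
Let $t_1\le t_2\le t_3\le t_1+2\pi/q$ and $\sum\lambda_je^{iqt_j}=0$. Assume first that all $\lambda_j$ are positive and that the three vectors $e^{iqt_j}$ are distinct. The origin is then interior to the triangle that they span. So the numbers $\alpha_j=q(t_{j+1}-t_j)/\pi$ satisfy
\[
 0<\alpha_1<1,\qquad 0<\alpha_2<1,\qquad \alpha_1+\alpha_2>1 .
\]
In the upper half-plane, using principal logarithms, define
\begin{align*}
 \varphi(\zeta)&=it_3-\frac{t_2-t_1}\pi\log(\zeta+1)-\frac{t_3-t_2}\pi\log(\zeta-1),\\
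 \chi(\zeta)&=u_3+i\,\frac{u_2-u_1}\pi\log(\zeta+1)+i\,\frac{u_3-u_2}\pi\log(\zeta-1),
\end{align*}
and
\[
 g=e^{(\varphi+\chi)/2},\qquad h=e^{(\varphi-\chi)/2}.
\]
Let $I_1=(-\infty,-1)$, $I_2=(-1,1)$, and $I_3=(1,\infty)$. On $I_j$ we have
\[
 \arg(gh)=\Ima\varphi=t_j,\qquad \log|g/h|=\Rea\chi=u_j .
\]
Since $\Rea\chi$ is bounded, both $|g|^p$ and $|h|^p$ are comparable to
\[
 |e^{q\varphi}|=|\zeta+1|^{-\alpha_1}|\zeta-1|^{-\alpha_2}.
\]
This function is integrable on $\R$, and Cauchy's theorem gives $\int_\R e^{q\varphi}\,dx=0$. So the positive numbers $\mu_j=\int_{I_j}|gh|^q\,dx$ satisfy $\sum\mu_je^{iqt_j}=0$. Such a relation is unique up to a factor, and hence $(\mu_j)$ is a positive multiple of $(\lambda_j)$. By \eqref{eq:polar},
\[
 \int_\R\mathcal V(g,h)\,dx=\sum_{j=1}^3\mu_jV(u_j,t_j).
\]

To see that this integral is nonnegative, we pass to the disk. For $L>0$, put
\[
 g_L(z)=g\Bigl(iL\frac{1+z}{1-z}\Bigr)-g(iL),
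\]
and define $h_L$ in the same way. These functions vanish at $0$. They belong to $H^p$, because $\alpha_1,\alpha_2<1$. The conformal map used here carries $\pi L\,dm$ to $L^2\,dx/(x^2+L^2)$. By continuity and homogeneity, for each $\eta>0$ there is a constant $c_\eta$ with
\[
 |\mathcal V(Z-Z')-\mathcal V(Z)|\le\eta|Z|^p+c_\eta|Z'|^p\qquad(Z,Z'\in\C^2).
\]
Therefore
\[
 0\le\pi L\int_\T\mathcal V(g_L,h_L)\,dm
 \le\int_\R\mathcal V(g,h)\frac{L^2\,dx}{x^2+L^2}
 +\eta\int_\R|(g,h)|^p\,dx+O\bigl(c_\eta L^{1-\alpha_1-\alpha_2}\bigr).
\]
Letting $L\to\infty$ and then $\eta\to0$ proves the required inequality.

In the remaining cases, the relation $\sum\lambda_je^{iqt_j}=0$ is a sum of relations between two opposite vectors with equal weights. So it suffices to show that
\[
 V(u,t)+V(u',t+\pi/q)\ge0 .
\]
Apply the first case to the angles $t$, $t+(\pi+\eta)/(2q)$, $t+(\pi+\eta)/q$, with the weights $1$, $2\sin(\eta/2)$, $1$, and let $\eta\downarrow0$.
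\end{proof}

\subsection{The exact constants}

\begin{proof}[Proof of {\rm(a)$\Rightarrow$(b)} in Theorem~\ref{thm:pointwise}]
By Lemmas~\ref{lem:test} and~\ref{lem:helly}, on each interval $I$ with $\pi/q<|I|\le2\pi/q$ we have $V(u,t)\ge\Rea(\beta e^{iqt})$ for some $\beta$.

If $p\le2$, take $I=[-\pi,\pi]$. Since $V$ is even in $t$, averaging over $t$ and $-t$ gives \eqref{eq:reduced} with $b=\Rea\beta$.

If $p>2$, take $I=[\pi-\pi/q,\pi+\pi/q]$. Averaging over $t$ and $2\pi-t$ gives $V(u,t)\ge b\gamma(t)$ on $I$, with $b=-\Rea(\beta e^{iq\pi})$. The function $V(u,\cdot)$ is nonincreasing on $[0,\pi]$. So for $0\le t\le\pi-\pi/q$,
\[
 V(u,t)\ge V(u,\pi-\pi/q)\ge b=b\gamma(t).
\]
Thus \eqref{eq:reduced} holds in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The constant $C_p(N)$ is finite and satisfies (a). Conversely, if $C$ satisfies (a), then it satisfies (b), and hence \eqref{eq:corrected} holds with the constant $C$. Taking $g=P_+F$ and $h=\overline{P_-F}$ gives $C_p(N)\le C$. So $C_p(N)$ is the least constant in each of (a), (b), and (c). Finally, $G_p(g(0),h(0))\ge0$ under the stated condition at the origin.
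\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The denominator in \eqref{eq:three-point} is positive. Otherwise every $t_j$ with $\lambda_j>0$ would be an odd multiple of $\pi$. This is incompatible with $\sum\lambda_je^{iqt_j}=0$, because $\pi<2\pi q<2\pi$.

Hence $C^p$ is at least the supremum in \eqref{eq:three-point} if and only if $V$ has the three-point property on every interval of length $2\pi$. Since $2\pi<2\pi/q$, Lemma~\ref{lem:test} shows that this holds for $C=C_p(N)$. By Lemma~\ref{lem:integration}, it holds for no smaller $C$. The last assertion follows because a Fourier multiplier has the same norm on $L^p$ and on $L^{p'}$.
\end{proof}

\subsection{The unweighted case}
Taking $t=t_p$ in \eqref{eq:reduced} shows that $C_{p,s,c}\ge a_{p,s,c}$ for all values of the parameters.

\begin{lemma}[Criterion for equality]\label{lem:criterion}
Let $1<p<2$ and $s=2k$. Then $C_{p,s,1}=a_{p,s,1}$ if and only if $k$ is admissible.
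\end{lemma}

\begin{proof}
Here $n(u)=2^{p/s}y_k(u)$ is even, and $a_{p,s,1}^p=n(\xi_k)/\ell(\xi_k,\tau)$. By Theorem~\ref{thm:pointwise} and \eqref{eq:reduced}, equality holds if and only if, for some $K\ge0$,
\begin{equation}\label{eq:criterion}
 \Phi_K(u,t)\ge\frac{(\cosh\xi_k-\kappa)^q}{y_k(\xi_k)}\,y_k(u)\qquad(u\ge0,\ 0\le t\le\pi).
\end{equation}
The two sides agree at $(\xi_k,\tau)$ for every $K$. So \eqref{eq:criterion} forces $\partial_t\Phi_K(\xi_k,\tau)=0$, which by \eqref{eq:Phi-t} means that $K=K_k$. For this value, $M_K(\xi_k)=\Phi_K(\xi_k,\tau)$, and \eqref{eq:criterion} says precisely that $k$ is admissible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HV}]
The conjectured value is the quotient defining $a_{p,s,1}$, evaluated at $r=1$. For $s>2k_*$ we have $\xi_{s/2}>0$, so this value is strictly less than $a_{p,s,1}$. For $s\le2k_*$ it equals $a_{p,s,1}$. In that range, Lemma~\ref{lem:criterion} shows that it equals $C_{p,s,1}$ exactly when \eqref{eq:cutoff} holds.

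The right side of \eqref{eq:cutoff} is continuous and nondecreasing in $s$. By Lemma~\ref{lem:scalar}, the inequality holds for some $s>p'$ and fails for $s=2k_*$. It therefore holds exactly on an interval $(0,s_p]$ with $p'<s_p<2k_*$.
\end{proof}

\subsection{The weight}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
For $p=2$ we have $N_{s,c}\le a_{2,s,c}N_{2,1}$, and Parseval's identity applies. So let $p\ne2$. By \eqref{eq:Mel} and Lemmas~\ref{lem:scalar} and~\ref{lem:criterion}, the set $\mathcal E_p$ contains no point $(s,1)$ if $p\le4/3$ or $p>2$. If $4/3<p<2$, it contains $(2k_*,1)$, and every $(s,1)\in\mathcal E_p$ satisfies $2<s<2k_2$.

As $(s',c')\to(s,c)$, the ratio $N_{s',c'}/N_{s,c}$ tends to $1$ uniformly. Hence $C_{p,s,c}$ and $a_{p,s,c}$ are continuous in $(s,c)$, and $\mathcal E_p$ is open. Both \eqref{eq:two-point} and the definition of $a_{p,s,c}$ are unchanged when the two arguments of the gauge are interchanged. So $\mathcal E_p$ is invariant under $c\mapsto1/c$, and we may assume that $c<1$.

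Write $s=2k$ and $c=e^{-2\delta}$, with $\delta>0$. Then $N_{s,c}(e^{u/2},e^{-u/2})^2$ is a constant multiple of
\[
 Y_{k,\delta}(u)=(\cosh(ku+\delta))^{1/k},
\]
and $a_{p,s,c}$ is found by maximizing $Y_{k,\delta}(u)/(\cosh u-\kappa)$. For $u>0$, this quotient is larger at $u$ than at $-u$. Its logarithmic derivative is
\[
 \tanh(ku+\delta)-\frac{\sinh u}{\cosh u-\kappa},
\]
which is positive at $0$ and negative for $u\ge\log(1/\kappa)$. So the maximum is attained at some $\xi\in(0,\log(1/\kappa))$.

Suppose that $k'\ge k$ and $k'\xi+\delta'=k\xi+\delta$, and put $s'=2k'$ and $c'=e^{-2\delta'}$. The derivative of $\log(Y_{k',\delta'}/Y_{k,\delta})$ has the sign of $(k'-k)(u-\xi)$. Hence there is $\lambda>0$ such that $N_{s,c}\le\lambda N_{s',c'}$, with equality when $|x/y|=e^\xi$. Also, $\xi$ is a critical point of $Y_{k',\delta'}(u)/(\cosh u-\kappa)$. If it is the maximum point of this quotient and $(s',c')\notin\mathcal E_p$, then
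\begin{equation}\label{eq:domination}
 C_{p,s,c}\le\lambda C_{p,s',c'}=\lambda a_{p,s',c'}=a_{p,s,c}.
\end{equation}

First choose $\delta'=0$ and $k'=k+\delta/\xi$. Being a positive critical point, $\xi$ is the maximum point $\xi_{k'}$. So $(s,c)\in\mathcal E_p$ implies $(s',1)\in\mathcal E_p$. This shows that $\mathcal E_p$ is empty for $p\le4/3$ and for $p>2$. For $4/3<p<2$, it shows that every point of $\mathcal E_p$ with $c<1$ satisfies
\[
 k+\frac\delta{\log(1/\kappa)}<k_2,
\]
which bounds both $s$ and $1/c$.

Finally, if $k\le1$, choose $k'=1$. The derivative of $Y_{1,\delta'}(u)/(\cosh u-\kappa)$ has the sign of $\sinh\delta'-\kappa\sinh(u+\delta')$, so $\xi$ is again the maximum point. By \eqref{eq:KG}, we have $(2,c')\notin\mathcal E_p$. Then \eqref{eq:domination} shows that $\mathcal E_p$ has no point with $s\le2$.
\end{proof}

\end{document}
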